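\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\L{{\mathbb L}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cE{{\mathcal E}}
\def\Var{\mathrm{Var}}
\def\eps{\varepsilon}
\def\one{{\mathbf 1}}

\begin{document}

\title[Sharp $\L^p$ convergence]{Sharp constants for the $\L^p$ convergence of semi-groups under a Poincar\'e inequality.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_t$ be a symmetric Markov semi-group satisfying a Poincar\'e inequality with constant
$C_P$. We prove that for all $1<p<+\infty$ and all centered $f$,
$\int|P_tf|^p\,d\mu\le 2\,e^{-4(p-1)t/(pC_P)}\int|f|^p\,d\mu$. The rate is optimal for each $p$,
and $2$ is the best constant independent of $p$. For a given $p$, the best constant exceeds $1$ by
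a quantity of exact order $(1-2/p)^2/\log(1+p)$. No diffusion property is assumed.
\end{abstract}

\maketitle

\section{Introduction and main results.}

Let $\mu$ be a probability measure on a Polish space $E$, and let $P_t$ be a $\mu$-symmetric Markov
semi-group, strongly continuous on $\L^2(\mu)$. We call $L$ its generator and $X_t$ the associated
stationary process, which may have jumps. Functions are real valued. We write
$\mu(f)=\int f\,d\mu$, $\|f\|_p$ for the $\L^p(\mu)$ norm, and
$$N_p(f)=\|f-\mu(f)\|_p\,.$$
The Dirichlet form is $\cE(f,f)=\lim_{s\to0}\cE_s(f,f)\in[0,+\infty]$, where
\begin{equation}\label{eqform}
\cE_s(f,g)=\frac1s\,\mu\big((f-P_sf)\,g\big)
=\frac1{2s}\,\E\big[(f(X_s)-f(X_0))(g(X_s)-g(X_0))\big]\,.
\end{equation}
Following Cattiaux, Guillin and Roberto \cite{CGR}, we consider two properties.
\begin{itemize}
\item[] (\textbf{H-Poinc}). \quad $\Var_\mu(f)\le C_P\,\cE(f,f)$ for all $f\in\L^2(\mu)$.
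\item[] (\textbf{H-p}). \quad For some $\lambda_p>0$ and $K_p$, all $f\in\L^p(\mu)$ and all $t\ge0$,
$$N_p(P_tf)\le K_p\,e^{-\lambda_pt}\,N_p(f)\,.$$
\end{itemize}
Classically, (\textbf{H-Poinc}) amounts to (\textbf{H-2}) with $K_2=1$ and $\lambda_2=1/C_P$.
\smallskip

The main theorem of \cite{CGR} says that, for diffusions, (\textbf{H-Poinc}) is equivalent to
(\textbf{H-p}) for one, or for all, $1<p<+\infty$. For $p>2$ the arXiv version of that paper
obtains either $\lambda_p=1/(pC_P)$ with $K_p=4^{1-1/p}$, or $K_p=1$ with a rate which is
exponentially small in $p$. Its authors point out that one would ideally have the largest rate and
$K_p=1$ at the same time. The purpose of this note is to find how close to this ideal one can get.

\begin{theorem}\label{thmmain}
Assume (\textbf{H-Poinc}). Then for all $1<p<+\infty$, $f\in\L^p(\mu)$ and $t\ge0$,
\begin{equation}\label{eqmain}
N_p^p(P_tf)\,\le\,2\,\exp\Big(-\frac{4(p-1)\,t}{p\,C_P}\Big)\,N_p^p(f)\,.
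\end{equation}
In other words (\textbf{H-p}) holds with $\lambda_p=\frac{4(p-1)}{p^2C_P}$ and $K_p=2^{1/p}$.

There is a diffusion on $\R^+$ for which (\textbf{H-p}) fails with any larger rate, whatever $p$
and $K_p$ are, and for which the factor $2$ in \eqref{eqmain} cannot be replaced by a smaller one
independent of $p$.
\end{theorem}

For a given $p$, denote by $k_p$ the smallest constant which can replace the factor $2$ in
\eqref{eqmain} for all symmetric Markov semi-groups. The ideal situation would be $k_p=1$. Our
second result determines the defect $k_p-1$, up to universal factors, on the whole range of $p$.

\begin{theorem}\label{thmsharp}
There are universal constants $0<c<C$ such that for all $1<p<+\infty$,
$$1+c\,\frac{(1-2/p)^2}{\log(1+p)}\ \le\ k_p\ \le\ 1+C\,\frac{(1-2/p)^2}{\log(1+p)}\,.$$
Moreover $k_p\to2$ as $p\to1$. The lower bounds already hold within the class of one dimensional
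diffusions.
\end{theorem}

So $p=2$ is the only exponent for which both goals can be reached in general. They are however
reached asymptotically as $p\to+\infty$, even for $p$-th powers: at the optimal rate, the best
$K_p=k_p^{1/p}$ is such that $K_p-1$ is of order $1/(p\log p)$.

The starting point is that both goals do become compatible if $N_p$ is replaced by an equivalent
quantity.

\begin{proposition}\label{propsym}
Let $\widetilde N_p^p(f)=\iint|f(x)-f(y)|^p\,\mu(dx)\mu(dy)$. Under (\textbf{H-Poinc}), for all
$1<p<+\infty$,
$$\widetilde N_p(P_tf)\le e^{-\frac{4(p-1)t}{p^2C_P}}\,\widetilde N_p(f)\,.$$
Consequently $k_p\le2^{|p-2|}$.
\end{proposition}

This gives \eqref{eqmain} for $p\le3$, but for large $p$ the bound on $k_p$ grows exponentially.
The other upper bounds rely on perturbations of $|x|^p$ whose integrals are monotone along the
rescaled semi-group.
\medskip

Let us compare with earlier work. Heilman, Mossel and Oleszkiewicz \cite{HMO} removed the diffusion
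assumption, and proved (\textbf{H-p}) with $K_p=1$ and $\lambda_pC_P=\frac{2(p-1)}{p^2-2p+2}$. They
refined this into
$$\lambda_p\,C_P=\frac{4(p-1)}{p^2}\,\frac1{1+\kappa(p)^{-2}}\,,\qquad
\kappa(p)=\inf_{u>1}\frac{u^{p/(p-2)}+u^{-p/(p-2)}}{u-u^{-1}}\,.$$
The rate of Theorem \ref{thmmain} is strictly larger for every $p\ne2$ ($3/4$ against $2/3$ for
$p=4$), and the ratio goes to $2$ as $p\to1$ or $p\to+\infty$. The same is true when we compare with
the Riesz-Thorin theorem, which applied to $P_t-\mu$ gives $\lambda_pC_P=\min(2/p,2-2/p)$ and
$K_p=2^{|1-2/p|}$.

We claim no priority for the value $4(p-1)/p^2$ itself. It appears in an estimate of F.-Y. Wang,
recalled in \cite{CGR}, for $\mu((P_tf)^p)-\mu(f)^p$ with $f\ge0$ and $p\le2$. The dependence of the
rate on $p$ is studied by Kusuoka and Shigekawa \cite{KS}. Moreover the abstract of the journal
version of \cite{CGR} announces the optimal rate of convergence; we have worked from the arXiv
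text, which does not contain this addition, and our references are to that text. The contribution
of the present note is the sharp control of the constant at this rate.

As for the methods, Lemma \ref{lembasic} below is the classical Stroock-Varopoulos computation,
which is used in \cite{HMO} for power functions. Adding a lower order term to $N_p^p$ is the idea of
Section 3 in \cite{CGR}, and the decay of convex functionals adapted to a given problem is studied
in \cite{CG,RZ}. Symmetrization by an independent copy is of course a standard device.

\section{Poincar\'e inequality and convex functionals.}\label{secmain}

Changing the time scale, we assume from now on that $C_P=1$. We use the notation
$$q=\frac p{p-1},\quad r=\frac p2,\quad \eps=r-1,\quad\theta=1-\frac2p,\quad
\lambda=\frac4{pq}=1-\theta^2,\quad\gamma=p\lambda=\frac{4(p-1)}p\,,$$
and $\phi_s(x)=\mathrm{sign}(x)|x|^s$. By density it is enough to prove the upper bounds for bounded
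centered $f$. We set
$$g_t=e^{\lambda t}P_tf\,,\qquad W(t)=\mu(|g_t|^p)\,,$$
so that $k_p$ is the best constant in $W(t)\le k_pW(0)$.

A pair $(\Phi,\psi)$ of functions on $\R$ is called \emph{admissible} if $\Phi$ is $C^1$, $\Phi'$ and
$\psi$ are locally absolutely continuous, and $\Phi''=\gamma\,(\psi')^2$ almost everywhere. Its
\emph{surplus} is the function
$$S(x)=\psi^2(x)-\frac1p\,x\,\Phi'(x)\,.$$

\begin{lemma}\label{lembasic}
If $(\Phi,\psi)$ is admissible and $f$ is bounded, then $V(t)=\mu(\Phi(g_t))$ is continuous on
$\R^+$, and for $t>0$,
$$V'(t)\le\gamma\,\big[\mu(\psi(g_t))^2-\mu(S(g_t))\big]\,.$$
\end{lemma}

\begin{proof}
The map $t\mapsto g_t$ is locally bounded in $\L^\infty$ and continuous in $\L^2$. By the spectral
theorem it is $C^1$ in $\L^2$ for $t>0$, with values in the domain of $L$. Hence $V$ is $C^1$ for
$t>0$, and
$$V'(t)=\lambda\,\mu(g_t\Phi'(g_t))-\lim_{s\to0}\cE_s(g_t,\Phi'(g_t))\,.$$
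The Cauchy-Schwarz inequality gives $(b-a)(\Phi'(b)-\Phi'(a))\ge\gamma(\psi(b)-\psi(a))^2$ for all
$a,b$. By \eqref{eqform} the limit is thus at least
$\gamma\,\cE(\psi(g_t),\psi(g_t))\ge\gamma\,\Var_\mu(\psi(g_t))$.
\end{proof}

The pair $(|x|^p,\phi_r)$ is admissible with $S=0$, so the only obstruction to $k_p=1$ is the term
$\mu(\phi_r(g_t))^2$. One can either cancel it by symmetry, or create a surplus which absorbs it.

\begin{proof}[\textbf{Proof of Proposition \ref{propsym}}]
Let $Uf(x,y)=f(x)-f(y)$. The semi-group $P_t\otimes P_t$ satisfies (\textbf{H-Poinc}) with the same
constant as $P_t$, and $(P_t\otimes P_t)Uf=UP_tf$. The function $\phi_r(UP_tf)$ is antisymmetric in
$(x,y)$, hence centered for $\mu\otimes\mu$. Lemma \ref{lembasic} on $E\times E$, for the pair
$(|x|^p,\phi_r)$, gives the first statement.

The norm of $U$ is at most $2$ on $\L^1$ and on $\L^\infty$, and at most $\sqrt2$ on $\L^2$. By
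interpolation and duality, both $U$ and $U^*$ have norm at most $2^{\max(1/p,1/q)}$ on $\L^p$. Since
$P_tf-\mu(f)=\frac12U^*UP_tf$ and $Uf=U(f-\mu(f))$, we get
$N_p(P_tf)\le2^{|1-2/p|}e^{-\lambda t}N_p(f)$.
\end{proof}

To create a surplus when $p>2$, we make $\psi$ linear near the origin. Let $\psi$ be odd and $\Phi$
be even, with
\begin{equation}\label{eqpair}
\begin{array}{lll}
\psi(x)=rx\,,&\Phi(x)=r(2r-1)\,x^2&\text{ for }0\le x\le1\,,\\[2pt]
\psi(x)=x^r+\eps\,,\quad&\Phi(x)=x^p+\eps\,(4rx-2r+1)&\text{ for }x\ge1\,.
\end{array}
\end{equation}
This pair is admissible, and $\Phi''=p(p-1)\max(1,|x|)^{p-2}$. Put
$$R(x)=\Phi(x)-|x|^p\,,\qquad D(x)=\psi(x)-rx\,.$$
The function $R$ is convex and non-negative. On $[0,1]$ we have $D=0$ and $S=\eps^2x^2$, while for
$x=1+u\ge1$,
\begin{equation}\label{eqDRS}
D=x^r-1-ru\ge0\,,\qquad R=\eps\,(4ru+2r+1)\,,\qquad S=2\eps D+\eps^2(2u+1)\,.
\end{equation}
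Therefore, for every bounded centered $g$,
\begin{equation}\label{eqDS}
|\mu(\psi(g))|\le\mu(|D(g)|)\le\frac{\mu(S(g))}{2\eps}\,.
\end{equation}

\begin{lemma}\label{lemcalc}
Let $p\ge3$. There is a unique $x_1>1$ with $R(x_1)=x_1^p$, and
$$x_1^p\,|D(x)|\le\eps\,\Phi(x)\quad\text{ for all }x\in\R\,.$$
\end{lemma}

\begin{proof}
On $[1,+\infty)$ the function $x^p-R(x)$ is convex, goes to $+\infty$, and is negative at $1$ since
$R(1)\ge2$. This defines $x_1$, and $x^p\le R(x)$ on $[1,x_1]$. It is enough to consider $x=1+u>1$.
We have
$$(1+ru)^2+R=r^2u^2+r(2r-1)(2u+1)\ge r^2x^2\,,$$
so that
\begin{equation}\label{eqlarge}
\Phi=(D+1+ru)^2+R\ge D^2+2D(1+ru)+r^2x^2\ge2D\,(1+ru+rx)\ge\frac{DR}\eps\,.
\end{equation}
As $R$ is increasing, this settles the case $x\ge x_1$.

We claim that $D\le r\eps u$ on $(1,x_1]$. If $ru\le2$, this follows from Taylor's bound
$D\le\frac12r\eps u^2\max(1,x^{r-2})$, because $u\le2$ and $ux^{r-2}\le x^r/4\le e^2/4<2$. If
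$ru\ge2$, we use $4\eps\le r^2$ to get
$$x^p\le R\le r^2(ru+2)\le r^4u^2\,,$$
whence $D\le r^2u-ru=r\eps u$. The claim is proved.

Since $xD'-rD=r\eps u$ and $R'/(2R)\le1/x$, it follows that on $(1,x_1]$,
$$\frac d{dx}\log\frac{x^r\sqrt R}D=\frac{R'}{2R}-\frac{r\eps u}{xD}\le0\,.$$
Now $\Phi=x^p+R\ge2x^r\sqrt R$, with equality at $x_1$. Hence $\Phi/D\ge\Phi(x_1)/D(x_1)$ on
$(1,x_1]$, and this is at least $x_1^p/\eps$ by \eqref{eqlarge}.
\end{proof}

\begin{proof}[\textbf{Proof of inequality \eqref{eqmain}}]
By Proposition \ref{propsym} we may assume that $p\ge3$. Let $M=\Phi(x_1)=2x_1^p$. From
\eqref{eqDS} and Lemma \ref{lemcalc},
$$\mu(\psi(g_t))^2\le\frac{\mu(S(g_t))}{2\eps}\cdot\frac{\eps\,V(t)}{x_1^p}\,,$$
so that Lemma \ref{lembasic} yields
$$V'(t)\le-\gamma\,\mu(S(g_t))\,\Big(1-\frac{V(t)}M\Big)\,.$$
Thus $V$ is non-increasing as soon as $V(0)<M$.

The function $z\mapsto\Phi(z^{1/p})$ is concave on $\R^+$, because $\Phi'(x)/x^{p-1}$ is decreasing.
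If $\|f\|_p<x_1$, Jensen's inequality therefore gives $V(0)\le\Phi(\|f\|_p)<M$. It follows that
$W(t)\le V(t)<2x_1^p$ for all $t$. By homogeneity, $W(t)\le2W(0)$ for every bounded centered $f$.
\end{proof}

The optimality statements of Theorem \ref{thmmain} are proved in Section \ref{seclower}.

\section{Upper bounds in Theorem \ref{thmsharp}.}\label{secupper}

Since $k_p\le2$, only the ranges $p\ge e^{16}$ and $3/2\le p\le3$ remain to be studied. For large $p$
we use a smaller perturbation of $|x|^p$, spread over the $\log p$ scales of $1-|x|$ between $1/p$
and $1$.

\begin{proposition}\label{propinfty}
If $\ell:=\log p\ge16$, then $k_p\le1+2412/\ell$.
\end{proposition}

\begin{proof}
In this proof only, $\Phi,\psi,R,D,S$ refer to a new pair. Let $x_0=1-1/p$ and
$$\chi(x)=\frac1\ell\,\log\frac1{1-x}\ \text{ on }[0,x_0]\,,\qquad\chi(x)=1\ \text{ on }[x_0,+\infty)\,.$$
For $x\ge0$ put $\psi=x^r+\chi$ and $\Phi=x^p+R$, where
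$$R(0)=R'(0)=0\,,\qquad R''=\gamma\,\chi'\,(p\,x^{r-1}+\chi')\,.$$
Extending $\psi$ as an odd function and $\Phi$ as an even one, we get an admissible pair. On $\R^+$
its surplus is $S=\chi\,(2x^r+\chi)-xR'/p$.
\smallskip

\emph{Size of $R$.} Since $\gamma\le4$ and $\chi'$ is increasing on $[0,x_0]$,
$$R'\le4\chi'\,(2x^r+\chi)\ \text{ on }[0,x_0]\,,\qquad R'\le12p/\ell\ \text{ on }\R^+\,.$$
Using $(1-x)\chi'=1/\ell$ we also get $R(1)=\int_0^{x_0}(1-x)R''dx\le12/\ell$. Hence
\begin{equation}\label{eqR}
0\le R(x)\le\frac{12}\ell\,\big(1+p\,(|x|-1)_+\big)\le\frac{12}\ell\,(1+|x|^p)\,.
\end{equation}

\emph{The surplus satisfies $S\ge\frac34\chi\psi$ on $\R^+$.} On $(0,x_0]$, setting
$v=\ell\chi\le\ell$, we have $x\chi'/\chi=(e^v-1)/v\le p/\ell$. So
$xR'/p\le\frac4\ell\chi(2x^r+\chi)$, which is enough. On $[x_0,+\infty)$ we have
$S\ge2x^r+1-\frac34x$. This is at least $\frac34(x^r+1)$, because $x^r\ge1/2$ on $[x_0,1]$ and
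$x^r\ge x$ on $[1,+\infty)$.
\smallskip

\emph{The surplus absorbs the mean of $\psi$.} For $x\ge0$ let $D(x)=\psi(x)-x/\ell$. Then
$0\le D\le\psi$. We also have $D\le x^r+x\chi$, because $(1-x)\chi\le x/\ell$. If
$x\ge1-p^{-1/2}$ then $\chi\ge1/2$. If $0<x<1-p^{-1/2}$ then
$x^r/\chi\le\ell x^{r-1}\le\ell e^{-(r-1)/\sqrt p}\le1/20$. Altogether
$$D^2\le\chi\psi\,\Big(\frac{x^r}\chi+x\Big)\le\frac43\,S\,\Big(2x^r+x+\frac1{20}\Big)\,.$$
Let $g$ be bounded and centered, with $\mu(|g|^p)\le1/100$. Its positive and negative parts satisfy
$\mu(g_\pm^r)\le1/10$ and $\mu(g_\pm)=\frac12\mu(|g|)\le1/2$. By the Cauchy-Schwarz inequality,
$$\mu(D(g_\pm))^2\le\frac43\,\Big(\frac15+\frac12+\frac1{20}\Big)\,\mu(S(g))=\mu(S(g))\,.$$
As $\mu(\psi(g))=\mu(D(g_+))-\mu(D(g_-))$ is a difference of non-negative numbers, we obtain
$\mu(\psi(g))^2\le\mu(S(g))$.
\smallskip

Finally normalize $f$ by $W(0)=1/200$. By \eqref{eqmain} the last step applies to every $g_t$, so
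that $V$ is non-increasing. Then \eqref{eqR} gives $W(t)\le V(0)\le(1+12\cdot201/\ell)\,W(0)$.
\end{proof}

Near $p=2$, Proposition \ref{propsym} only gives $k_p-1=O(|p-2|)$. To gain a second factor $|p-2|$,
we show that $g_t$ cannot move in $\L^2$ unless $V$ decreases.

Let $2<p\le3$, so that $\eps\le1/2$, and return to the pair \eqref{eqpair}. Define
$$\sigma(g)=\frac1\eps\,\mu(S(g))^{1/2}\,.$$
The function $S$ is $C^1$, with $S(0)=S'(0)=0$ and $0\le S''\le2r\eps^2$. Hence
$(S')^2\le4r\eps^2S$, i.e. $\sqrt S/\eps$ is $\sqrt r$-Lipschitz. By \eqref{eqDRS} we also have
$|x|\le1+S(x)/\eps^2$ and $|R'|\le4r\eps\le6\eps$. Thus
\begin{equation}\label{eqlip}
\begin{gathered}
|\sigma(g)-\sigma(h)|\le\sqrt{3/2}\,\|g-h\|_2\,,\qquad\mu(|g|)\le1+\sigma^2(g)\,,\\
|\mu(R(g))-\mu(R(h))|\le6\eps\,\|g-h\|_1\,.
\end{gathered}
\end{equation}
In addition, Lemma \ref{lembasic} and \eqref{eqDS} give
\begin{equation}\label{eqVsigma}
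V'(t)\le-\gamma\,\eps^2\,\sigma^2(g_t)\,\Big(1-\frac{\sigma^2(g_t)}4\Big)\,.
\end{equation}

\begin{lemma}\label{lemmove}
There is a universal constant $A$ with the following property. If $2<p\le3$ and
$1/2\le\sigma(g_t)\le3/2$ for all $t\in[t_1,t_2]$, then
$$\|g_{t_2}-g_{t_1}\|_2^2\le A\,W(0)\,\big(V(t_1)-V(t_2)\big)\,.$$
\end{lemma}

\begin{proof}
On $(t_1,t_2)$ we have $V'\le-\eps^2/3$ by \eqref{eqVsigma}. On $[t_1,t_2]$, \eqref{eqmain} and
\eqref{eqlip} give
\begin{equation}\label{eqW}
2W(0)\ge W(t)\ge\|g_t\|_2^p\ge6^{-3/2}\,.
\end{equation}
Consider the admissible pair
$$\Phi_1(x)=\Phi(x)-\frac{x^2}2\,,\qquad\psi_1(x)=\int_0^x\omega(y)\,dy\,,\qquad
\omega=\sqrt{(\Phi''-1)/\gamma}\,,$$
and call $S_1$ its surplus. The function $\omega$ is constant on $[0,1]$. Since $\Phi''\ge2$, it
satisfies $0\le x\omega'\le2\eps\omega$ on $(1,+\infty)$. Hence for $0<y\le x$,
$$0\le\omega(x)-\omega(y)\le2\eps\,\omega(x)\log(x/y)\,,\qquad\text{and}\qquad
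x\,\omega(x)\le\tfrac32\max(1,x)^r\,.$$
As $\gamma/p\le1$, we deduce that for $x\ge0$,
\begin{align*}
-S_1(x)&\le x\int_0^x\omega^2\,dy-\Big(\int_0^x\omega\,dy\Big)^2
\le x\int_0^x(\omega(x)-\omega(y))^2\,dy\\
&\le8\eps^2x^2\omega^2(x)\le18\,\eps^2\,(1+x^p)\,.
\end{align*}
Next, $\psi_1(x)-\omega(0)x$ vanishes on $[0,1]$, and for $x\ge1$ it lies between $0$ and
$3\eps x^r\log x\le3\eps x^r\sqrt x$. Since $g_t$ is centered, the Cauchy-Schwarz inequality and
\eqref{eqlip} yield
$$\mu(\psi_1(g_t))^2\le9\eps^2\,W(t)\,\mu(|g_t|)\le30\,\eps^2\,W(t)\,.$$
By Lemma \ref{lembasic} and \eqref{eqW}, there is a universal $A'$ such that on $(t_1,t_2)$,
$$\frac d{dt}\Big(V(t)-\frac12\|g_t\|_2^2\Big)\le A'\eps^2\,W(0)\le-3A'\,W(0)\,V'(t)\,.$$
Integrating and using \eqref{eqW} once more, we get
$$\|g_{t_1}\|_2^2-\|g_{t_2}\|_2^2\le A\,W(0)\,(V(t_1)-V(t_2))\,.$$
Finally $g_{t_2}=Qg_{t_1}$ with $Q=e^{\lambda(t_2-t_1)}P_{t_2-t_1}$. On centered functions $Q$ is
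self-adjoint and $0\le Q\le I$, because $\lambda\le1$. So $(I-Q)^2\le I-Q^2$, and the left hand side
above is at least $\|g_{t_2}-g_{t_1}\|_2^2$.
\end{proof}

\begin{proposition}\label{proptwo}
There is a universal $C$ such that $k_p\le1+C\theta^2$ for $3/2\le p\le3$.
\end{proposition}

\begin{proof}
First let $2<p\le3$, and fix $T$ with $W(T)>W(0)$. Restarting at the last time before $T$ at which
$W$ takes the value $W(0)$, we may assume that $W\ge W(0)$ on $[0,T]$. Put $\eta=1/(200A)$, and
multiply $f$ by a positive constant so that
$$\max\big(\sigma(f),\ \eps W(0)/\eta\big)=1\,.$$
Let $t_1$ be the first time in $[0,T]$ at which $\sigma(g_t)=1$. Let $t_2$ be the first time in
$[t_1,T]$ at which $|\sigma(g_t)-\sigma(g_{t_1})|=1/2$. Each of them is set equal to $T$ if there is
no such time.

If $t_1>0$, then $\eps W(0)=\eta$, and $V$ is non-increasing on $[0,t_1]$ by \eqref{eqVsigma}. So
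$W(t_1)\le V(0)\le W(0)+12\eps$ by \eqref{eqlip}. Whether $t_1>0$ or not, we thus have
\begin{equation}\label{eqstep1}
W(t_1)-W(0)\le\frac{12\,\eps^2}\eta\,W(0)\le12\,\eps\,.
\end{equation}
Let $d=\|g_{t_2}-g_{t_1}\|_2$. Since $W(t)=V(t)-\mu(R(g_t))$, Lemma \ref{lemmove} and \eqref{eqlip}
give
\begin{equation}\label{eqstep2}
W(t_2)-W(t_1)\le6\eps d-\frac{d^2}{A\,W(0)}\le9A\,\eps^2\,W(0)
\end{equation}
(this is trivial if $t_1=T$). Now $W(t_2)\ge W(0)$ and $AW(0)\le1/(200\eps)$. Adding
\eqref{eqstep1} and the first inequality in \eqref{eqstep2}, we get $200d^2\le12+6d$, so that
$d<1/3$. By \eqref{eqlip}, $|\sigma(g_{t_2})-\sigma(g_{t_1})|<1/2$, which forces $t_2=T$. The same two
displays then give
$$W(T)\le(1+2409\,A\,\eps^2)\,W(0)\,.$$
As $\eps=r\theta$, the case $2<p\le3$ is proved.
\smallskip

For $3/2\le p<2$ we use duality, together with a theorem of Franchetti \cite{Fr} (see \cite{SS} for
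general probability spaces). It states that $N_q(h)\le F_q\|h\|_q$ for all $h\in\L^q(\mu)$, with
$$F_q=\max_{0<\alpha<1}\big(\alpha^{p-1}+(1-\alpha)^{p-1}\big)^{1/p}
\big(\alpha^{q-1}+(1-\alpha)^{q-1}\big)^{1/q}\,.$$
For centered $f$ we have $\mu(hP_tf)=\mu(fP_t(h-\mu(h)))$, and $\lambda$ is the same for $p$ and $q$.
Hence $k_p^{1/p}\le F_q\,k_q^{1/q}$. Writing $\alpha=e^z/(2\cosh z)$ and $H_z(s)=\log\cosh(sz)$,
$$\log F_q=\max_{z\in\R}\Big(\frac1pH_z(p-1)+\frac1qH_z(q-1)-H_z(1)\Big)\,.$$
We have $H_z''(s)=z^2/\cosh^2(sz)\le4$ for $s\ge1/2$, and $\frac{p-2}p+\frac{q-2}q=0$. Taylor's
formula at $s=1$ gives $\log F_q\le2(p+q)\theta^2\le9\theta^2$. We conclude with the first case,
applied to $q\in(2,3]$.
\end{proof}

\section{Lower bounds: two diffusions on the line.}\label{seclower}

\textbf{The exponential measure.}
Take $Lf=f''-2f'$ on $\R^+$ with reflection at $0$, and $\mu(dx)=2e^{-2x}dx$. The spectral gap is
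exactly $1$ (see \cite{BGL}, Section 4.4). This is the standard example of a spectrum depending on
$p$ (see \cite{KS}), and we recall the argument for the rate only for completeness.

\begin{proof}[\textbf{End of the proof of Theorem \ref{thmmain}}]
Let $p<2$ and $1<\beta<2/p$. The function $f(x)=(2-\beta)e^{\beta x}-\beta e^{(2-\beta)x}$ is
centered, belongs to $\L^p(\mu)$, and satisfies $f'(0)=0$ and $f''-2f'=-\beta(2-\beta)f$. By It\^o's
formula $P_tf=e^{-\beta(2-\beta)t}f$. Letting $\beta\to2/p$, we see that (\textbf{H-p}) forces
$\lambda_p\le\lambda$. The case $p>2$ follows since, by duality, (\textbf{H-p}) implies
(\textbf{H-q}) with the same rate. The case $p=2$ follows from the spectral theorem.

We now show that the factor $2$ is needed as $p\to1$, i.e. as $q\to+\infty$. Fix $\tau>0$ and let
$$t=\tau q\,,\qquad b=t^{2/3}\,,\qquad a=2t+2b\,,\qquad f=e^{2a}\,\one_{[a,+\infty)}\,.$$
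Then $\mu(f)=1$, $\lambda t\to4\tau$, and $N_p(f)\le1+e^{2a/q}\to1+e^{4\tau}$. By symmetry
$P_tf\,d\mu$ is the law at time $t$ of the diffusion $Z$ with initial law $f\,d\mu$. The reflection
pushes upwards, so that $Z_t\ge2b+\sqrt2B_t$ for a standard Brownian motion $B$. Hence
$$N_p(P_tf)\ge\|P_tf-1\|_1\ge2\,\big(\P(Z_t>b)-e^{-2b}\big)\longrightarrow2\,.$$
It follows that
$$\liminf_{p\to1}\ e^{\gamma t}\,\frac{N_p^p(P_tf)}{N_p^p(f)}\ge\frac{2e^{4\tau}}{1+e^{4\tau}}\,,$$
and $\tau$ is arbitrary. Together with \eqref{eqmain}, this also proves that $k_p\to2$.
\end{proof}

\textbf{A Jacobi diffusion.}
On $[-1,2]$ take
$$Lf=\rho\,f''-y\,f'\,,\qquad\rho(y)=\tfrac13(1+y)(2-y)\le\tfrac34\,,\qquad\mu(dy)=\tfrac29(2-y)\,dy\,.$$
The process solves $dX_t=-X_t\,dt+\sqrt{2\rho(X_t)}\,dB_t$, and $\cE(f,g)=\mu(\rho f'g')$. The
eigenfunctions of $-L$ are Jacobi polynomials, with eigenvalues $n(n+2)/3$. So $C_P=1$. Moreover
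$P_ty=e^{-t}y$, $\mu(y)=0$ and $\mu(y^2)=1/2$. Below $c_i$ and $C_i$ are positive universal
constants.

\begin{proposition}\label{proplowtwo}
For every $1<p<+\infty$, this example gives $k_p\ge1+c_0\,\lambda^4\theta^2$.
\end{proposition}

\begin{proof}
Choose $m\in(-1,2)$ such that $f(y)=\phi_{1-\theta}(y-m)$ is centered. We first check that
$|m|\ge c_1|\theta|$. The function
$$J(s)=\mu(\phi_s)=\frac29\,\Big(\int_1^2y^s(2-y)\,dy-\int_0^12y^{s+1}\,dy\Big)$$
vanishes at $1$, and has a continuous positive derivative on $[0,2]$. Hence
$|J(1-\theta)|\ge12c_1|\theta|$ for some $c_1$. On the other hand the density of $\mu$ is at most
$2/3$, so that $z\mapsto\mu(\phi_s(\cdot-z))$ is $12$-Lipschitz on $[-1,2]$ for $0<s<2$. Hence
$|J(1-\theta)|\le12|m|$.

Let $h(y)=\phi_{1+\theta}(y-m)$. Since $1-\theta=2/p$ and $1+\theta=2/q$, we have
$\|f\|_p\|h\|_q=\mu(fh)=\frac12+m^2$. H\"older's inequality and \eqref{eqform} give
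\begin{equation}\label{eqtest}
\frac{N_p(P_tf)}{N_p(f)}\ge\frac{\mu(hP_tf)}{\mu(fh)}=1-\frac{\E[G(X_0-m,X_t-m)]}{1+2m^2}\,,
\end{equation}
where, for $ab\neq0$ and $w=\frac12\log|b/a|$,
\begin{align*}
G(a,b)&=(\phi_{1-\theta}(b)-\phi_{1-\theta}(a))(\phi_{1+\theta}(b)-\phi_{1+\theta}(a))\\
&=(b-a)^2-4ab\,\sinh^2(\theta w)\,.
\end{align*}
Note that $(b-a)^2$ equals $4ab\sinh^2w$ if $ab>0$, and $4|ab|\cosh^2w$ if $ab<0$. Note also that
$\theta^2w^2\le\sinh^2(\theta w)\le\theta^2\sinh^2w$. Thus in all cases
$G\le(\lambda+2\theta^2)(b-a)^2$. If $|b-a|\le|a|/2$, then $|w|\le|b-a|/|a|$, and the inequality
$w^2/\sinh^2w\ge1-w^2$ gives $G\le(\lambda+\theta^2w^2)(b-a)^2$. So for any $\eta>0$,
$$G(a,b)\le(b-a)^2\,\Big(\lambda+2\theta^2\,\one_{|a|\le\eta}+8\theta^2\,\frac{(b-a)^2}{\eta^2}\Big)\,.$$

We have $\E[(X_t-X_0)^2]=1-e^{-t}$. The coefficients being bounded, for $t\le1$ we also have
$\E[(X_t-X_0)^2\,|\,X_0]\le C_1t$ and $\E[(X_t-X_0)^4]\le C_1t^2$. With $\eta=t^{1/3}$, the
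expectation in \eqref{eqtest} is therefore at most $\lambda(1-e^{-t})+C_2\theta^2t^{4/3}$. Since
$1-\lambda(1-e^{-t})\ge e^{-\lambda t}$ by convexity, and $1+2m^2\le9$, we obtain
$$\frac{N_p(P_tf)}{N_p(f)}\ge e^{-\lambda t}
+\theta^2\,\Big(\frac29\,c_1^2\,\lambda\,(1-e^{-t})-C_2\,t^{4/3}\Big)\,.$$
It remains to take $t=c_2\lambda^3$ with $c_2$ small enough.
\end{proof}

\begin{proposition}\label{proplowinfty}
For $p$ large enough, the same example gives $k_p\ge1+c_3/\log p$.
\end{proposition}

\begin{proof}
Let $\delta=1/20$, so that $\mu([-2\delta,2])=0.49<1/2$. The function $v_0=(y+\delta)_+$ satisfies
$$\cE(v_0,v_0)=\cE(v_0,y)=\mu(v_0\,y)=\mu(v_0^2)-\delta\,\mu(v_0)<\mu(v_0^2)\,.$$
By approximation we can fix a $C^\infty$ function $v$ on $[-1,2]$, vanishing on $[-1,-\delta]$, such
that $\mu(v^2)=1$ and $\cE(v,v)=1-\alpha$ with $\alpha>0$. Put
$$t=\frac{\delta^2}{8\log p}\,,\qquad\xi=\log(v^2+t^2)\,,\qquad
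f=e^{\xi/p}\,\one_{[-2\delta,2]}-\beta\,\one_{[-1,-2\delta)}\,,$$
where $\beta$ is chosen so that $\mu(f)=0$. As $p\to+\infty$ we have
$\|\xi\|_\infty=O(\log(1/t))$. Hence $e^{\xi/p}\to1$ uniformly, $\beta\to49/51$, and
$$N_p^p(f)\le1+t^2+\beta^p=1+o(t)\,.$$

Let $y\ge-\delta$ and let $p$ be large. The drift is bounded by $2$ and $2\rho\le3/2$, so the
exponential martingale inequality gives
$$\P(X_t<-2\delta\,|\,X_0=y)\le e^{-(\delta-2t)^2/(3t)}\le e^{-\delta^2/(4t)}=p^{-2}\,.$$
Using Jensen's inequality, we deduce
$$P_tf(y)\ge P_t(e^{\xi/p})(y)-3p^{-2}\ge(1-4p^{-2})\,e^{P_t\xi(y)/p}\,.$$
Since $v^2e^{-\xi}\le\one_{[-\delta,2]}$, it follows that
$$N_p^p(P_tf)\ge\Big(1-\frac4p\Big)\,\mu\big(v^2e^{P_t\xi-\xi}\big)
\ge\Big(1-\frac4p\Big)\Big(1+\mu\big(v^2(P_t\xi-\xi)\big)\Big)\,.$$
By symmetry, and because $L^2(v^2)$ is bounded,
$$\mu\big(v^2(P_t\xi-\xi)\big)=t\,\mu\big(\xi\,L(v^2)\big)+O(t^2\|\xi\|_\infty)
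=-4t\,\mu\Big(\frac{\rho\,v^2(v')^2}{v^2+t^2}\Big)+o(t)\,,$$
which is at least $-4(1-\alpha)t+o(t)$. Finally $1/p=o(t)$ and $e^{\gamma t}=1+4t+o(t)$, so that
$k_p\ge1+4\alpha t+o(t)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmsharp}}]
The upper bound follows from \eqref{eqmain} and Propositions \ref{propinfty} and \ref{proptwo}. The
exponential measure gives $k_p\to2$ as $p\to1$, hence the lower bound near $1$. Proposition
\ref{proplowinfty} gives it near $+\infty$. On the remaining compact range of $p$, $\lambda$ is
bounded away from $0$ and Proposition \ref{proplowtwo} applies.
\end{proof}

\section{Some final remarks.}

We made no attempt to optimize $c$ and $C$ in Theorem \ref{thmsharp}, and we do not know the exact
value of $k_p$ for any $p\ne2$.

Lemma 1.2 in \cite{CGR} says that an exponential decay in $\L^2$, with any prefactor, improves
itself into the same decay with prefactor $1$. The authors expected the analogue for $p>2$ to be
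false. It is indeed false for every $p\ne2$: the Jacobi diffusion satisfies (\textbf{H-p}) with
rate $\lambda$ by Theorem \ref{thmmain}, but not with this rate and $K_p=1$ by Proposition
\ref{proplowtwo}.
\medskip

\textbf{The non-symmetric case.}

Assume now that $\mu$ is only invariant. Then (\textbf{H-Poinc}) means
$\Var_\mu(f)\le-C_P\,\mu(fLf)$ on the domain of $L$, and is still equivalent to (\textbf{H-2}) with
$K_2=1$. Section 4 of \cite{CGR} leaves open whether (\textbf{H-p}) with $K_p=1$ implies
(\textbf{H-Poinc}). The answer is positive. The proof uses the Mazur map $\phi_r$, as does the
related result of Conde-Alonso, Parcet and Ricard \cite{CPR} for a single Markov operator.

\begin{proposition}
Let $\mu$ be invariant and $1<p<+\infty$. Then (\textbf{H-Poinc}) holds for some $C_P$ if and only
if (\textbf{H-p}) holds with $K_p=1$ and some $\lambda_p>0$.
\end{proposition}

\begin{proof}
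The ratio of $|b|^p-|a|^p-p\,\phi_{p-1}(a)(b-a)$ to $(\phi_r(b)-\phi_r(a))^2$ lies between two
positive constants depending only on $p$. Indeed it equals $1$ for $a=0$. Otherwise we may take
$a=1$ by homogeneity, and the ratio is then continuous and positive, with finite positive limits at
$b=1$ and $b=\pm\infty$. Take $a=f(X_0)$, $b=f(X_s)$ and use stationarity. For $f\in\L^p(\mu)$ and
$h=\phi_r(f)$ we get
\begin{equation}\label{eqmazur}
\mu\big(\phi_{p-1}(f)\,(f-P_sf)\big)\asymp\mu\big(h\,(h-P_sh)\big)\,,
\end{equation}
with constants depending only on $p$.

Assume (\textbf{H-p}) with $K_p=1$, and let $h$ be in the domain of $L$. Adding a constant to $h$
changes neither side of the Poincar\'e inequality, so we may assume that $f=\phi_{2/p}(h)$ is
centered. By H\"older's inequality, the left hand side of \eqref{eqmazur} is at least
$(1-e^{-\lambda_ps})\mu(|f|^p)\ge(1-e^{-\lambda_ps})\Var_\mu(h)$. Dividing by $s$ and letting
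$s\to0$ gives (\textbf{H-Poinc}).

Conversely, under (\textbf{H-Poinc}) the right hand side of \eqref{eqmazur} is at least
$(1-e^{-s/C_P})\Var_\mu(h)$. It is proved in \cite{HMO} that for centered $f$,
$$\Var_\mu(\phi_r(f))\ge\frac{p^2}{2(p^2-2p+2)}\,\mu(|f|^p)\,.$$
Hence $-\mu(\phi_{p-1}(f)\,Lf)\ge\lambda_p\,\mu(|f|^p)$ for some $\lambda_p>0$ and all centered $f$
in the $\L^p$ domain of $L$. Gronwall's lemma and density give (\textbf{H-p}) with $K_p=1$.
\end{proof}

\end{document}
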